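\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,booktabs,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{cons}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cat}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\suc}{\mathsf{succ}}

\begin{document}

\title{Existence and Uniqueness of Tree Unravellings in Coalgebra}
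\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{trees, coalgebra, tree unravelling, analytic functor}

\begin{abstract}
A pointed coalgebra is called a \emph{tree} if every homomorphism into it splits. Wi{\ss}mann, Kocsis, Rot, and Turkenburg showed that every pointed coalgebra can be unravelled to a tree, provided that the functor admits precise factorizations. Among finitary set functors, this covers the analytic ones.

We prove their generalized reachability theorem under a strictly weaker hypothesis, the existence of \emph{linear} factorizations, and we show that this hypothesis is optimal for trees. Under mild assumptions, which every set functor meets up to its value on the empty set, the trees are exactly the coproducts of linear levels. Tree unravellings always exist iff the functor admits linear factorizations, and they always exist uniquely iff it admits precise ones.

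For arbitrary set functors, we describe all trees and determine which natural transformations preserve them. Unique unravelling characterizes the analytic functors with possibly infinite arities, whereas existence also holds for every functor of finitely bounded arity.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Unravelling} turns a state-based system into a tree with the same behaviour. For a deterministic automaton, there is one way to do this. For other system types, there may be several ways or none. Consider graphs weighted in the additive monoid $\{0,2,3,4,\dots\}$, where an edge may be split into edges to copies of its target. An edge of weight $6$ can be split as $2+2+2$ or as $3+3$, and neither result splits further. With non-negative real weights, the splitting never ends.

Wi{\ss}mann, Kocsis, Rot, and Turkenburg~\cite{WKRT} define trees for an arbitrary functor $F$, as an instance of reachability relative to a factorization system $(\E,\M)$. Their main theorem~\cite[Thm.~5.12]{WKRT} constructs an $\M$-reachable subcoalgebra of every pointed coalgebra if $F$ preserves $\M$ and admits \emph{precise factorizations}. When $\M$ consists of all morphisms, the result is a tree unravelling, and the trees are the coproducts of their levels~\cite[Thm.~6.25, Cor.~6.26]{WKRT}. The hypothesis is restrictive: a finitary set functor satisfies it only if it is analytic~\cite[Cor.~3.22]{WKRT}.

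In the present paper, we determine the exact hypotheses. A precise morphism has a lifting property against all morphisms. We ask for this property only against coproduct injections, and call the resulting morphisms \emph{linear}. The results are as follows (cf.\ Table~\ref{table}).
\begin{enumerate}
\item The reachability theorem holds with linear factorizations in place of precise ones, for every factorization system (Theorem~\ref{thmReach}).
\item The trees are exactly the coproducts of linear levels. No factorizations are assumed to exist here (Theorem~\ref{thmStructure}).
\item All pointed coalgebras have tree unravellings iff $F$ admits linear factorizations (Theorem~\ref{thmExistence}).
\item All pointed coalgebras have unique tree unravellings iff $F$ admits precise factorizations (Theorem~\ref{thmUniqueness}).
\end{enumerate}
Items (2)--(4) concern functors that preserve binary intersections, on base categories including sets, posets, presheaves, nominal sets, and modules. Item (4) also needs a morphism $1\to F1$.

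\begin{table}[h]\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Tree Unravellings & Factorizations & Set Functors\\
\midrule
Exist & Linear & Generated by linear elements\\
Exist uniquely & Precise & $\coprod_\sigma (-)^{A_\sigma}/G_\sigma$ with arbitrary sets $A_\sigma$\\
\bottomrule
\end{tabular}
\medskip
\caption{The conditions in each row are equivalent.}\label{table}
\end{table}

On $\Set$, the results apply to every functor, finitary or not. There we also answer the question from~\cite[Sec.~7]{WKRT} of which natural transformations preserve trees (Theorem~\ref{thmNat}), and we relate trees to the canonical graph (Theorem~\ref{thmSetTree}). The bounded powerset functors show that the new hypothesis is strictly weaker than the old one (Example~\ref{exPow}).

\subsection*{Related Work}
The closest work is~\cite{WKRT}, whose construction extends those for ordinary reachability~\cite{BKR,WMKD}. The proof of Theorem~\ref{thmReach} follows theirs, and what we add is the observation that fewer liftings suffice. The main new arguments are the converses in Section~\ref{secTrees}.

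Precise morphisms~\cite{WDKH} correspond to Joyal's generic elements~\cite{Joyal} and Weber's generic morphisms~\cite{Weber}. The passage from generic elements to an analytic presentation is due to Joyal; see Ad\'amek and Velebil~\cite{AV} for infinite arities and Fiore~\cite{Fiore} for presheaves. We reuse it in Theorem~\ref{thmSetUnique}, where the new part is the equivalence with unique unravelling. Tree coalgebras for polynomial functors were studied by Ad\'amek and Porst~\cite{AP}. Coalgebraic logic uses the weaker notion of a coalgebra with a tree-like supporting frame~\cite{ESV}, which involves no splitting condition.

\subsection*{Structure of the paper}
Section~\ref{secPrelim} collects the known results that we use. Section~\ref{secLinear} introduces linear morphisms, and Section~\ref{secReach} proves the reachability theorem for them. Section~\ref{secTrees} contains the converses, and Section~\ref{secSet} treats set functors. Section~\ref{secEnd} lists open questions.

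\section{Preliminaries}\label{secPrelim}

Throughout, $F$ is an endofunctor on a category $\Cat$ with countable coproducts. We use the axiom of choice.

\begin{nota}
Coproduct injections are written $\inl$, $\inr$, $\inj_k$. The classes of all morphisms and of all isomorphisms are $\Mor$ and $\Iso$. We write $X\preceq Y$ if there exists a morphism $X\to Y$.
\end{nota}

An \emph{$I$-pointed coalgebra} $(C,c,i)$ consists of morphisms $c\colon C\to FC$ and $i\colon I\to C$. A \emph{homomorphism} $h\colon (C,c,i)\to (C',c',i')$ satisfies $c'\cdot h=Fh\cdot c$ and $h\cdot i=i'$.

Factorization systems $(\E,\M)$ have unique diagonal fill-ins, but $\E$ and $\M$ need not consist of epis and monos. In particular, $(\Iso,\Mor)$ is one. If $g\cdot f\in\M$ and $g\in\M$, then $f\in\M$~\cite[Prop.~14.9]{AHS}. If $F$ preserves $\M$, then the homomorphisms carried by $\E$ and by $\M$ form a factorization system on $I$-pointed coalgebras~\cite{Wissmann}.

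\begin{defi}[{\cite[Defs.~5.1, 6.1]{WKRT}}]
A pointed coalgebra is \emph{$\M$-reachable} if every homomorphism into it that lies in $\M$ has a section which is a homomorphism. A \emph{tree} is a $\Mor$-reachable coalgebra. A \emph{tree unravelling} of $C$ is a homomorphism from a tree to $C$.
\end{defi}

Tree unravellings $h\colon T\to C$ and $h'\colon T'\to C$ are \emph{isomorphic} if $h=h'\cdot\theta$ for an isomorphism $\theta$ of pointed coalgebras. Uniqueness is always meant up to isomorphism.

A \emph{factorization} of $f\colon P\to FY$ is a triple $(R,p,h)$ with $p\colon P\to FR$, $h\colon R\to Y$, and $Fh\cdot p=f$. It is \emph{isomorphic} to $(R',p',h')$ if $Fd\cdot p=p'$ and $h'\cdot d=h$ for some isomorphism $d$.

\begin{defi}[{\cite{WDKH}, \cite[Defs.~3.1, 3.11]{WKRT}}]
We say that $p\colon P\to FR$ \emph{lifts against} $m\colon R\to D$ if for every commutative square
\[
\begin{tikzcd}
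P\arrow{r}{p}\arrow{d}[swap]{g} & FR\arrow{d}{Fm}\\
FB\arrow{r}[swap]{Fn} & FD
\end{tikzcd}
\]
with $n\in\M$, there is a \emph{diagonal} $d\colon R\to B$ with $Fd\cdot p=g$ and $n\cdot d=m$. The morphism $p$ is \emph{precise} (w.r.t.\ $\M$) if it lifts against all $m\in\M$ with domain $R$. The functor \emph{admits precise factorizations} if every $f\colon P\to FY$ has a factorization $(R,p,h)$ with $p$ precise and $h\in\M$.
\end{defi}

\begin{prop}[{\cite[Lem.~5.6(1), Thm.~3.21]{WKRT}}]\label{propKnown}\hfill
\begin{enumerate}
\item For a factorization system $(\E,\M)$, every homomorphism in $\M$ between $\M$-reachable coalgebras is an isomorphism.
\item If $F$ admits precise factorizations w.r.t.\ $\Mor$, then it sends pullbacks to weak pullbacks.
\end{enumerate}
\end{prop}

A functor \emph{preserves binary intersections} if it preserves all existing pullbacks of two monos. It then preserves monos, since $m$ is monic iff $(\id,\id)$ is a pullback, or just a weak pullback, of $(m,m)$. The functors in Proposition~\ref{propKnown}(2) preserve monos for the same reason. They also preserve binary intersections, because a weak pullback with a monic projection is a pullback.

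\begin{prop}[{\cite{Trnkova}; see also \cite[Sec.~3]{WMKD}}]\label{propHull}
For every $F\colon\Set\to\Set$, there is a functor $\bar F$ that preserves binary intersections and agrees with $F$ on non-empty sets and the maps between them. The set $\bar F\emptyset$ is the equalizer of $F\inl,F\inr\colon F1\to F(1+1)$.
\end{prop}

The functor $\bar F$ is the \emph{Trnkov\'a hull} of $F$. It has the same $1$-pointed coalgebras and homomorphisms as $F$, and natural transformations extend to the hulls.

\begin{defi}
A \emph{chain} is a sequence of morphisms $x_k\colon X_k\to FX_{k+1}$ ($k\in\N$). Its \emph{sum} is the $X_0$-pointed coalgebra $(\coprod_k X_k,x,\inj_0)$ with $x\cdot\inj_k=F\inj_{k+1}\cdot x_k$.
\end{defi}

A morphism $[\gamma_k]_k$ from the sum to $(C,c,i)$ is a homomorphism iff
\begin{equation}\label{eqChain}
\gamma_0=i\qquad\text{and}\qquad c\cdot\gamma_k=F\gamma_{k+1}\cdot x_k\quad\text{for all }k.
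\end{equation}

\section{Linear Morphisms}\label{secLinear}

A level of a tree sits in the tree as a summand. This suggests testing the lifting property against summands only.

\begin{defi}\label{defLinear}
Fix a factorization system $(\E,\M)$ on $\Cat$.
\begin{enumerate}
\item A morphism $m\colon R\to D$ in $\M$ is a \emph{$Y$-summand} if there is $z\colon Z\to D$ with $Z\preceq Y$ such that $[m,z]\colon R+Z\to D$ is in $\E$.
\item A morphism $p\colon P\to FR$ is \emph{$Y$-linear} (w.r.t.\ $\M$) if it lifts against all $Y$-summands with domain $R$. It is \emph{linear} if it is $Y$-linear for every $Y$.
\item A factorization $(R,p,h)$ of $f\colon P\to FY$ is a \emph{linear factorization} if $h\in\M$ and $p$ is $Y$-linear. It is \emph{absolute} if $p$ is even linear.
\item $F$ \emph{admits linear factorizations} if every $f\colon P\to FY$ with $P\preceq Y$ and $Y\preceq FY$ has a linear factorization.
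\end{enumerate}
\end{defi}

Precise morphisms are linear, so a functor that admits precise factorizations admits linear ones. Moreover, $Y$-linearity implies $Y'$-linearity for $Y'\preceq Y$. In particular, if $\Cat$ has a terminal object and $1\preceq Y$, then $Y$-linear just means linear.

\begin{rem}
If $\E$ contains the split epis, then every $m\colon R\to D$ in $\M$ is a $D$-summand, so linear and precise morphisms coincide. The case of main interest is therefore $\M=\Mor$. Here, $p\colon P\to FR$ is $Y$-linear iff it lifts against $\inl\colon R\to R+Z$ for all $Z\preceq Y$.
\end{rem}

For the rest of this section, let $\M=\Mor$, let $F$ preserve binary intersections, and assume the following.

\begin{asm}\label{asm}
The category $\Cat$ has equalizers and small coproducts, coproduct injections are regular monos, and coproducts of regular monos are monic.
\end{asm}

This holds in every infinitary extensive category with equalizers, such as sets, posets, topological spaces, presheaves, and nominal sets. It also holds for pointed sets and for modules over a ring.

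We call $p\colon P\to FR$ \emph{tight} if every regular mono $e\colon E\to R$ such that $p$ factors through $Fe$ is invertible. Every $Y$-linear morphism is tight: it lifts against $\id_R$, so such an $e$ is a split epi. We call a parallel pair $u,v$ \emph{mergeable} if there is some $r$ such that $r\cdot u=r\cdot v$ and this composite is monic.

\begin{lem}\label{lemTight}\hfill
\begin{enumerate}
\item If $u,v$ are mergeable with equalizer $e$, and $Fu\cdot p=Fv\cdot p$, then $p$ factors through $Fe$. If $p$ is also tight, then $u=v$.
\item Let $p\colon P\to FR$ be tight, $s\colon R\to B+W$ monic, and $Fs\cdot p=F\inl\cdot g$. Then there is $d\colon R\to B$ with $s=\inl\cdot d$ and $Fd\cdot p=g$.
\item If $e$ is a regular mono and $e+\id_W$ is epic, then $e$ is invertible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Both $u$ and $v$ are monic, and $u\cdot a=v\cdot b$ implies $a=b$ by composing with $r$. So $(e,e)$ is the intersection of $u$ and $v$. Since $F$ preserves it, the cone $(p,p)$ factors through $(Fe,Fe)$. If $p$ is tight, then $e$ is invertible and $u=v$.

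(2) Let $u,v\colon B+W\to B+W+W$ be the cokernel pair of $\inl$. Being regular, $\inl$ is their equalizer. Since $u$ and $v$ have a common retraction, $u\cdot s$ and $v\cdot s$ are mergeable. Furthermore,
\[
F(u\cdot s)\cdot p=F(u\cdot\inl)\cdot g=F(v\cdot\inl)\cdot g=F(v\cdot s)\cdot p .
\]
By (1), $u\cdot s=v\cdot s$, so $s=\inl\cdot d$ for some $d$. As $F\inl$ is monic, $Fd\cdot p=g$.

(3) Let $e$ be the equalizer of $a$ and $b$. Then $a+\id_W=b+\id_W$. Since injections are monic, $a=b$.
\end{proof}

Linearity can be checked one summand at a time:

\begin{lem}\label{lemSum}
Let $P=\coprod_{j\in J}P_j$ and $R\preceq Y$. A morphism $p\colon P\to FR$ is $Y$-linear iff there are a coproduct diagram $(e_j\colon R_j\to R)_{j\in J}$ and $Y$-linear morphisms $q_j\colon P_j\to FR_j$ with $p\cdot\inj_j=Fe_j\cdot q_j$.
\end{lem}
\begin{proof}
($\Leftarrow$) Let $Z\preceq Y$, $n\colon B\to R+Z$, and $Fn\cdot g=F\inl\cdot p$. Each $\inl\cdot e_j$ is a $Y$-summand. Hence there are $d_j$ with $Fd_j\cdot q_j=g\cdot\inj_j$ and $n\cdot d_j=\inl\cdot e_j$, and $[d_j]_j$ is a diagonal.

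($\Rightarrow$) Let $\nabla\colon\coprod_J R\to R$ be the codiagonal. Define $g\colon P\to F\coprod_J R$ by $g\cdot\inj_j=F\inj_j\cdot p\cdot\inj_j$. Since $F\nabla\cdot g=p$, there is $s$ with $\nabla\cdot s=\id_R$ and $Fs\cdot p=g$. The pair $s,\inj_j$ is mergeable via $\nabla$. Let $e_j\colon R_j\to R$ be its equalizer. By Lemma~\ref{lemTight}(1), $p\cdot\inj_j=Fe_j\cdot q_j$ for some $q_j$.

Put $e=[e_j]_j$. It is monic because $s\cdot e=\coprod_j e_j$ is. It is a split epi because $p$ factors through $Fe$. So the $e_j$ form a coproduct diagram.

It remains to show that $q_j$ is $Y$-linear. Write $P=P_j+P'$, $R=R_j+R'$, and $p=[F\inl\cdot q_j,F\inr\cdot q']$. Let $Z\preceq Y$, $n\colon B\to R_j+Z$, and $Fn\cdot g_j=F\inl\cdot q_j$. Applying the linearity of $p$ to $n+\id_{R'}$, we obtain $d\colon R_j+R'\to B+R'$ with
\[
(n+\id_{R'})\cdot d=\inl+\id_{R'}
\qquad\text{and}\qquad
Fd\cdot p=[F\inl\cdot g_j,\,F\inr\cdot q'] .
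\]
In the special case that $Z$ is initial and $n$ is a regular mono, the first equation and Lemma~\ref{lemTight}(3) show that $n$ is invertible. Thus $q_j$ is tight.

In the general case, the first equation shows that $d\cdot\inl$ is monic, and the second gives $F(d\cdot\inl)\cdot q_j=F\inl\cdot g_j$. Lemma~\ref{lemTight}(2) yields $d_j$ with $d\cdot\inl=\inl\cdot d_j$ and $Fd_j\cdot q_j=g_j$. The first equation then gives $n\cdot d_j=\inl$.
\end{proof}

\section{Generalized Reachability}\label{secReach}

In this section, $(\E,\M)$ is any factorization system such that $F$ preserves $\M$. We need neither Assumption~\ref{asm} nor preservation of intersections.

\begin{cons}\label{cons}
A \emph{run} on a pointed coalgebra $(C,c,i)$ consists of the following choices.
\begin{enumerate}
\item Factorize $i=m_0\cdot i'$ with $i'\colon I\to C_0$ in $\E$ and $m_0\in\M$.
\item Given $m_k\colon C_k\to C$, choose a linear factorization $(C_{k+1},c_k,m_{k+1})$ of $c\cdot m_k$.
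\end{enumerate}
Point the sum of the chain $(c_k)_k$ by $\inj_0\cdot i'$. Then $[m_k]_k$ is a homomorphism. We factorize it in the category of pointed coalgebras as
\[
\textstyle\coprod_k C_k\xrightarrow{\ [e_k]_k\ }R\xrightarrow{\ m'\ }C,
\qquad [e_k]_k\in\E,\quad m'\in\M,
\]
and call $m'$ the \emph{result} of the run.
\end{cons}

Unlike in~\cite[Cons.~5.10]{WKRT}, different runs may have non-isomorphic results. For $\M=\Mor$, we take $C_0=I$ and $R=\coprod_kC_k$.

\begin{thm}\label{thmReach}
For every run, $R$ is $\M$-reachable, and $C$ is $\M$-reachable iff $m'$ is an isomorphism. If $F$ admits linear factorizations w.r.t.\ $\M$, then every pointed coalgebra has a run.
\end{thm}
\begin{proof}
Let $h\colon(S,s,i_S)\to(R,r,i_R)$ be a homomorphism in $\M$. As in~\cite[Thm.~5.12]{WKRT}, we construct $d_k\colon C_k\to S$ with
\[
d_0\cdot i'=i_S,\qquad h\cdot d_k=e_k,\qquad Fd_{k+1}\cdot c_k=s\cdot d_k .
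\]
Let $d_0$ be the diagonal fill-in of $e_0\cdot i'=h\cdot i_S$. Given $d_k$, we have
\[
Fe_{k+1}\cdot c_k=r\cdot e_k=r\cdot h\cdot d_k=Fh\cdot s\cdot d_k .
\]
Now $e_{k+1}\in\M$, because $m'\cdot e_{k+1}=m_{k+1}$. It is a $C$-summand, because $[e_l]_l\in\E$ and $\coprod_{l\ne k+1}C_l\preceq C$. So $c_k$ lifts against $e_{k+1}$, which yields $d_{k+1}$.

Thus $[d_k]_k$ is a homomorphism with $h\cdot[d_k]_k=\id_R\cdot[e_k]_k$. The diagonal fill-in of this square in pointed coalgebras is a section of $h$.

The second claim follows from Proposition~\ref{propKnown}(1). For the last claim, $C_k\preceq C\preceq FC$ ensures that step (2) can always be performed.
\end{proof}

\section{Trees}\label{secTrees}

From now on, $\M=\Mor$ and $\Cat$ satisfies Assumption~\ref{asm}.

\subsection{Structure}
The levels of a tree can be recovered from its universal property alone.

\begin{thm}\label{thmStructure}
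Let $F$ preserve binary intersections. An $I$-pointed coalgebra $(T,t,i)$ is a tree iff it is isomorphic to the sum of a chain of $T$-linear morphisms $t_k\colon T_k\to FT_{k+1}$ with $T_0=I$.
\end{thm}
\begin{proof}
($\Leftarrow$) Together with the coproduct injections, such a chain is a run on its own sum. So Theorem~\ref{thmReach} applies.

($\Rightarrow$) \emph{Step 1: the levels.} Let $(U,u,\inj_0)$ be the sum of the chain $t\cdot i,\,t,\,t,\dots$, so that $U=I+T+T+\cdots$. The homomorphism $h=[i,\id,\id,\dots]\colon U\to T$ has a section $s$, since $T$ is a tree.

Put $T_0=I$ and $j_0=i$. For $k\ge1$, let $j_k\colon T_k\to T$ be the equalizer of $s,\inj_k\colon T\to U$. This pair is mergeable via $h$. We have $s\cdot j_0=\inj_0$, and $s\cdot j_k=\inj_k\cdot j_k$ for $k\geq 1$. Hence, for all $k\in\N$,
\[
Fs\cdot t\cdot j_k=u\cdot s\cdot j_k=F\inj_{k+1}\cdot t\cdot j_k .
\]
By Lemma~\ref{lemTight}(1), there is $t_k\colon T_k\to FT_{k+1}$ with $t\cdot j_k=Fj_{k+1}\cdot t_k$.

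By~\eqref{eqChain}, $j=[j_k]_k$ is a homomorphism from the sum of $(t_k)_k$ to $T$, and hence a split epi. It is monic because $s\cdot j=\id_I+\coprod_{k\ge1}j_k$ is. So $j$ is an isomorphism, and the $j_k$ are coproduct injections.

\emph{Step 2: each $t_k$ is tight.} Let $t_k=Fe\cdot q$ for a regular mono $e\colon E\to T_{k+1}$. In the chain, replace $T_{k+1}$ by $E$, $t_k$ by $q$, and $t_{k+1}$ by $t_{k+1}\cdot e$. The sum of the new chain has a homomorphism to $T$ of the form $e+\id$. This is a split epi, so $e$ is invertible by Lemma~\ref{lemTight}(3).

\emph{Step 3: each $t_k$ is $T$-linear.} Consider $z\colon Z\to T$, $n\colon B\to T_{k+1}+Z$, and $g\colon T_k\to FB$ with $Fn\cdot g=F\inl\cdot t_k$. Put $r=[j_{k+1},z]$. Define a chain $(x_l)_l$ and morphisms $\gamma_l\colon X_l\to T$ as follows:
\[
\begin{array}{c|cccc}
 & l<k & l=k & l=k+1 & l>k+1\\\hline
X_l & T_l & T_k & B & T\\
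x_l & t_l & g & t\cdot r\cdot n & t\\
\gamma_l & j_l & j_k & r\cdot n & \id_T
\end{array}
\]
These satisfy~\eqref{eqChain}. For $l=k$, this holds because $F(r\cdot n)\cdot g=Fj_{k+1}\cdot t_k=t\cdot j_k$. So $[\gamma_l]_l$ has a section $\sigma$ that is a homomorphism.

We show $\sigma\cdot j_l=\inj_l$ for $l\le k$ by induction. For $l=0$, this is preservation of the point. If it holds for some $l\le k$, then
\[
F(\sigma\cdot j_{l+1})\cdot t_l=F\sigma\cdot t\cdot j_l=x\cdot\sigma\cdot j_l=F\inj_{l+1}\cdot x_l .
\]
Here, $\sigma\cdot j_{l+1}$ is monic and $t_l$ is tight. Lemma~\ref{lemTight}(2) yields $d\colon T_{l+1}\to X_{l+1}$ with
\[
\sigma\cdot j_{l+1}=\inj_{l+1}\cdot d,\qquad Fd\cdot t_l=x_l,\qquad\text{and hence}\qquad\gamma_{l+1}\cdot d=j_{l+1}.
\]
For $l<k$, the last equation forces $d=\id$, which completes the induction.

For $l=k$, we obtain $d\colon T_{k+1}\to B$ with $Fd\cdot t_k=g$ and $r\cdot n\cdot d=j_{k+1}=r\cdot\inl$. So $n\cdot d$ and $\inl$ are mergeable. Since $F(n\cdot d)\cdot t_k=F\inl\cdot t_k$, Lemma~\ref{lemTight}(1) gives $n\cdot d=\inl$. Thus $d$ is the required diagonal.
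\end{proof}

In particular, the construction finds every tree unravelling:

\begin{cor}\label{corComplete}
Let $F$ preserve binary intersections, and let $C$ be an $I$-pointed coalgebra with $C\preceq I$ (e.g.\ $I=1$). Up to isomorphism, the tree unravellings of $C$ are exactly the results of the runs on $C$.
\end{cor}
\begin{proof}
Results of runs are tree unravellings by Theorem~\ref{thmReach}. Conversely, let $h\colon T\to C$ be a tree unravelling. Since $C\preceq I\preceq T$, the morphisms $t_k$ of Theorem~\ref{thmStructure} are $C$-linear. They form a run together with the morphisms $h\cdot j_k$.
\end{proof}

\subsection{Existence}

\begin{thm}\label{thmExistence}
If $F$ preserves binary intersections, then the following are equivalent:
\begin{enumerate}
\item For every $I$, every $I$-pointed coalgebra has a tree unravelling.
\item $F$ admits linear factorizations.
\end{enumerate}
\end{thm}
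\begin{proof}
Theorem~\ref{thmReach} gives (2)$\Rightarrow$(1). For the converse, let $f\colon P\to FY$, $\pi\colon P\to Y$, and $y\colon Y\to FY$. Put $I=P+Y$, and take a tree unravelling $T$ of the coalgebra $(P+Y,\,F\inr\cdot[f,y],\,\id_I)$. By Theorem~\ref{thmStructure} and~\eqref{eqChain}, there are a $T$-linear $t_0\colon P+Y\to FT_1$ and a morphism $h_1\colon T_1\to P+Y$ with $Fh_1\cdot t_0=F\inr\cdot[f,y]$.

Since $Y\preceq T$, the morphism $t_0$ is $Y$-linear. Also $T_1\preceq P+Y\preceq Y$. By Lemma~\ref{lemSum}, $t_0\cdot\inl=Fe\cdot q$ for some $e\colon R\to T_1$ and a $Y$-linear $q\colon P\to FR$. Then $(R,\,q,\,[\pi,\id_Y]\cdot h_1\cdot e)$ is a linear factorization of $f$.
\end{proof}

\subsection{Uniqueness}
In the next two lemmas, we assume that $\Cat$ has a terminal object with $1\preceq F1$, and that $F$ preserves binary intersections and admits linear factorizations. We also fix an object $P$.

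\begin{lem}\label{lemUniqueFact}
If every $P$-pointed coalgebra has at most one tree unravelling, then every $f\colon P\to FY$ has at most one absolute factorization.
\end{lem}
\begin{proof}
Let $C=P+Y+1$, with injections $i\colon P\to C$ and $\iota\colon Y\to C$. Since $Y+1\preceq1\preceq F1\preceq FC$, there is $c\colon C\to FC$ with $c\cdot i=F\iota\cdot f$.

Let $(R,p,h)$ and $(R',p',h')$ be absolute factorizations of $f$. Then $(R,p,\iota\cdot h)$ and $(R',p',\iota\cdot h')$ are linear factorizations of $c\cdot i$. Extend both to runs on $(C,c,i)$. By hypothesis, there is an isomorphism $\theta$ between the results. As $\theta$ preserves the point and the structure, $F(\theta\cdot\inj_1)\cdot p=F\inj_1\cdot p'$.

Lemma~\ref{lemTight}(2) gives $d\colon R\to R'$ with $\theta\cdot\inj_1=\inj_1\cdot d$ and $Fd\cdot p=p'$. The same argument for $\theta^{-1}$ gives an inverse of $d$. Finally, $\theta$ commutes with the homomorphisms to $C$. So $\iota\cdot h'\cdot d=\iota\cdot h$, and thus $h'\cdot d=h$.
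\end{proof}

\begin{lem}\label{lemPrecise}
If every $f\colon P\to FY$ has at most one absolute factorization, then every such $f$ has one, and every linear morphism with domain $P$ is precise.
\end{lem}
\begin{proof}
We have $P\preceq Y+1\preceq F(Y+1)$. So $F\inl\cdot f\colon P\to F(Y+1)$ has a linear factorization $(R,p,h)$, which is absolute because $1\preceq Y+1$. Let $u,v\colon Y+1\to Y+1+1$ be the cokernel pair of $\inl$. Then $(R,p,u\cdot h)$ and $(R,p,v\cdot h)$ are absolute factorizations of the same morphism. Hence $v\cdot h\cdot d=u\cdot h$ for some $d$.

Composing with the common retraction of $u$ and $v$ gives $h\cdot d=h$, and so $v\cdot h=u\cdot h$. Therefore $h=\inl\cdot h_0$ for some $h_0$. As $F\inl$ is monic, $(R,p,h_0)$ is an absolute factorization of $f$.

Now let $p\colon P\to FR$ be any linear morphism, and let $Fm\cdot p=Fn\cdot g$. Take an absolute factorization $(R',p',h')$ of $g$. Then $(R,p,m)$ and $(R',p',n\cdot h')$ are absolute factorizations of the same morphism. So there is $d$ with $Fd\cdot p=p'$ and $n\cdot h'\cdot d=m$, and $h'\cdot d$ is a diagonal.
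\end{proof}

\begin{thm}\label{thmUniqueness}
Let $\Cat$ have a terminal object, and let $F$ be any endofunctor with $1\preceq F1$. Then the following are equivalent:
\begin{enumerate}
\item $F$ preserves binary intersections, and for every $I$, every $I$-pointed coalgebra has a unique tree unravelling.
\item $F$ admits precise factorizations.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2): By Theorem~\ref{thmExistence}, $F$ admits linear factorizations. Now apply Lemmas~\ref{lemUniqueFact} and~\ref{lemPrecise} to every $P$.

(2)$\Rightarrow$(1): This direction is essentially contained in~\cite{WKRT}. Preservation of intersections was noted after Proposition~\ref{propKnown}. A run on $C$ with precise $c_k$ gives a tree unravelling $[m_k]_k$. Let $h\colon(T,t,i_T)\to C$ be another one, and put $d_0=i_T$. If $h\cdot d_k=m_k$, then $Fm_{k+1}\cdot c_k=Fh\cdot t\cdot d_k$, and we let $d_{k+1}$ be a diagonal of this square. Then $[d_k]_k$ is a homomorphism between trees with $h\cdot[d_k]_k=[m_k]_k$. It is invertible by Proposition~\ref{propKnown}(1).
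\end{proof}

\begin{rem}
The condition $1\preceq F1$ cannot simply be dropped. The functor $F(X,Y)=(\Pow Y,\emptyset)$ on $\Set\times\Set$ preserves binary intersections, and its coalgebras are just sets. So the point $I\to C$ is the unique tree unravelling of every $C$. But no morphism $(1,\emptyset)\to F(X,Y)$ that selects a non-empty subset of $Y$ is precise: doubling the subset in $Y+Y$ gives a square without a diagonal.
\end{rem}

\section{Set Functors}\label{secSet}

We now take $\Cat=\Set$ and $I=1$. Every functor is replaced by its Trnkov\'a hull (Proposition~\ref{propHull}), which changes neither the trees nor the unravellings. There is no further assumption on the functor. For $A\subseteq X$, we regard $FA$ as a subset of $FX$.

An element $a\in FA$ is \emph{linear}, \emph{precise}, or \emph{tight} if the corresponding map $1\to FA$ is. The elements $Fh(a)$ for $h\colon A\to X$ are its \emph{instances}. By definition, $a\in F\emptyset$ is linear iff $Fn(b)=a$ implies $b=a$, for all $n\colon B\to Z$ and $b\in FB$. For non-empty sets, there is the following test.

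\begin{lem}\label{lemElement}
Let $A\neq\emptyset$. Then $a\in FA$ is linear iff for all $n\colon B\to A$ and $b\in FB$ with $Fn(b)=a$, there is a section $d$ of $n$ with $Fd(a)=b$.
\end{lem}
\begin{proof}
The condition says that $a$ lifts against $\id_A$. So it is necessary, and it implies that $a$ is tight. Assume it, and let $n\colon B\to A+Z$ with $Fn(b)=F\inl(a)$. Choose a retraction $r$ of $\inl$. The condition yields $d$ with $r\cdot n\cdot d=\id_A$ and $Fd(a)=b$. Then $n\cdot d$ and $\inl$ are mergeable, and thus equal by Lemma~\ref{lemTight}(1).
\end{proof}

\subsection{Canonical Graphs}
In the \emph{canonical graph}~\cite{Gumm} of a coalgebra $(C,c)$, the successors of $x$ are
\[
\suc(x)=\{y\in C\mid c(x)\notin F(C\setminus\{y\})\}.
\]
This graph can be a tree although the coalgebra is not~\cite[Rem.~6.3]{WKRT}. The missing condition is local.

\begin{thm}\label{thmSetTree}
A pointed coalgebra $(C,c,x_0)$ is a tree iff
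\begin{enumerate}
\item its canonical graph has exactly one path from $x_0$ to each state, and
\item for every $x\in C$, $c(x)$ lies in $F(\suc(x))$ and is a linear element of that set.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem~\ref{thmStructure}, and then Lemma~\ref{lemSum} to the decomposition of each level into singletons. This shows that $C$ is a tree iff there are disjoint decompositions
\begin{equation}\label{eqLevels}
C=\coprod_{k\in\N}T_k,\qquad T_0=\{x_0\},\qquad T_{k+1}=\coprod_{x\in T_k}A_x
\end{equation}
such that each $c(x)$ is a linear element of $FA_x$.

In that case, $A_x=\suc(x)$. Indeed, $F$ preserves binary intersections, so $c(x)\in F(C\setminus\{y\})$ iff $c(x)\in F(A_x\setminus\{y\})$. By tightness, this holds iff $y\notin A_x$. Hence (1) and (2) follow. Conversely, given (1) and (2), let $A_x=\suc(x)$, and let $T_k$ consist of the states at distance $k$ from $x_0$.
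\end{proof}

\subsection{Existence}

\begin{thm}\label{thmSetExist}
The following are equivalent:
\begin{enumerate}
\item Every pointed coalgebra has a tree unravelling.
\item For $X\ne\emptyset$, every $b\in FX$ is an instance of a linear element.
\item $F$ admits linear factorizations.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2): Equip $X$ with any point and the constant structure with value $b$. By Corollary~\ref{corComplete}, this coalgebra has a run. Its first step is a linear factorization of $b$.

(2)$\Rightarrow$(3): Let $f\colon P\to FY$ with $P\preceq Y$. If $P$ has an element, then so does $Y$. So we can write $f(x)=Fh_x(a_x)$ with $a_x\in FA_x$ linear, for every $x\in P$. The map $P\to F\coprod_x A_x$ given by $x\mapsto F\inj_x(a_x)$ is linear by Lemma~\ref{lemSum}, and together with $[h_x]_x$ it factorizes $f$.

(3)$\Rightarrow$(1) is Theorem~\ref{thmReach}.
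\end{proof}

\begin{cor}\label{corBounded}
Suppose there is $N\in\N$ such that every $b\in FX$ lies in $FA$ for some $A\subseteq X$ with $|A|\le N$. Then every pointed coalgebra has a tree unravelling. This applies to all quotients of polynomial functors whose arities are bounded by $N$.
\end{cor}
\begin{proof}
Every element is tight over some subset of size at most $N$, and tight elements exist only over sets of size at most $N$. Let $b\in FX$ with $X\ne\emptyset$. Among the tight elements $a\in FA$ that have $b$ as an instance, choose one with $|A|$ maximal. We show that $a$ is linear.

Suppose $A\neq\emptyset$, and let $n\colon B\to A$ with $Fn(b')=a$. Choose $B'\subseteq B$ with $b'\in FB'$ tight. The restriction of $n$ to $B'$ is surjective because $a$ is tight. By maximality, $|B'|\le|A|$, so the restriction is bijective. Its inverse is the section required in Lemma~\ref{lemElement}.

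Suppose $A=\emptyset$, and let $n\colon B\to Z$ with $Fn(b')=a$. Choose $B'$ as before. Since there is a map $Z\to X$, the element $b$ is an instance of $b'$. By maximality, $B'=\emptyset$, and so $b'=a$.
\end{proof}

\subsection{Uniqueness}
We call $F$ \emph{generalized analytic} if it is naturally isomorphic to
\[
X\mapsto\coprod_{\sigma\in\Sigma}X^{A_\sigma}/G_\sigma
\]
for a set $\Sigma$, arbitrary sets $A_\sigma$, and groups $G_\sigma$ of permutations of $A_\sigma$. These are the functors studied in~\cite{AV}.

\begin{thm}\label{thmSetUnique}
The following are equivalent:
\begin{enumerate}
\item Every pointed coalgebra has a unique tree unravelling.
\item $F$ admits linear factorizations, and every map $1\to FY$ has at most one absolute factorization.
\item $F$ is generalized analytic.
\item $F$ admits precise factorizations.
\end{enumerate}
In this case, all linear elements are precise.
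\end{thm}
\begin{proof}
If $F1=\emptyset$, then $F$ is constantly empty and all claims hold. So let $F1\ne\emptyset$.

(1)$\Rightarrow$(2) follows from Theorem~\ref{thmSetExist} and Lemma~\ref{lemUniqueFact} with $P=1$.

(2)$\Rightarrow$(3): By Lemma~\ref{lemPrecise}, linear elements are precise, and every element is an instance of one. The rest is Joyal's argument~\cite{Joyal,AV}. For each $\sigma\in F1$, choose a precise $a_\sigma\in FA_\sigma$ with instance $\sigma$. Let $G_\sigma$ be the monoid of maps $d\colon A_\sigma\to A_\sigma$ with $Fd(a_\sigma)=a_\sigma$. By preciseness, each $d\in G_\sigma$ has a section in $G_\sigma$, so $G_\sigma$ is a group. Consider the natural map
\[
\coprod_{\sigma\in F1}X^{A_\sigma}/G_\sigma\to FX,\qquad (\sigma,[u])\mapsto Fu(a_\sigma).
\]
It is surjective because $a_\sigma$ lifts against $A_\sigma\to1$. Different summands have disjoint images, as they lie over different elements of $F1$. If $Fu(a_\sigma)=Fv(a_\sigma)$, then preciseness gives $d\in G_\sigma$ with $v\cdot d=u$. So the map is injective.

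(3)$\Rightarrow$(4): Given $f\colon P\to FY$, write $f(x)=(\sigma_x,[u_x])$. Put $R=\coprod_xA_{\sigma_x}$ and $p(x)=(\sigma_x,[\inj_x])$. Then $f=Fh\cdot p$, where $h\cdot\inj_x=u_x$. If $Fm\cdot p=Fn\cdot g$, then each $g(x)$ has a representative $d_x$ with $n\cdot d_x=m\cdot\inj_x$. These combine to a diagonal, so $p$ is precise.

(4)$\Rightarrow$(1) follows from Theorem~\ref{thmUniqueness}.
\end{proof}

Unless $F1$ is a singleton, a weaker form of uniqueness already suffices.

\begin{prop}\label{propAbstract}
Let $|F1|\ge2$. Suppose that every pointed coalgebra has a tree unravelling, and that any two of its tree unravellings have isomorphic domains. Then $F$ is generalized analytic.
\end{prop}
\begin{proof}
For $a\in FA$ and pointed coalgebras $(S_x)_{x\in A}$, let $a\langle S_x\rangle$ be the coalgebra $\coprod_xS_x$ with a new initial state added. The structure of the new state is the instance of $a$ along the map sending $x$ to the point of $S_x$. If $a$ is linear and all $S_x$ are trees, then $a\langle S_x\rangle$ is a tree by Theorem~\ref{thmSetTree}. An isomorphism $a\langle S_x\rangle\cong a'\langle S'_{x'}\rangle$ of such trees preserves canonical graphs. It therefore induces a bijection $d\colon A\to A'$ with $Fd(a)=a'$ and $S_x\cong S'_{d(x)}$.

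We claim that if $a\in FA$ is linear and $A\neq\emptyset$, then there are at least $\max(|A|,\aleph_0)$ pairwise non-isomorphic trees. Otherwise, the isomorphism classes of trees have a set $Z$ of representatives of smaller cardinality. Using constant families, $S\mapsto a\langle S\rangle$ induces an injection $Z\to Z$. Choose $\sigma\in F1$ that is not an instance of $a$. The injection misses the tree that unravels the one-state coalgebra with structure $\sigma$. So $Z$ is infinite, and $|Z|<|A|$. Then every non-empty subset of $Z$ is the range of an $A$-indexed family. This gives $2^{|Z|}$ non-isomorphic trees $a\langle S_x\rangle$, a contradiction.

Now let $(A,a,h)$ and $(A',a',h')$ be absolute factorizations of $b\in FY$. As $F$ preserves monos, we may assume $Y=h[A]\cup h'[A']$. By the claim, there are pairwise non-isomorphic trees $(S_y)_{y\in Y}$. The trees $a\langle S_{h(x)}\rangle$ and $a'\langle S_{h'(x')}\rangle$ both have a homomorphism to $b\langle S_y\rangle$, so they are isomorphic. The induced bijection $d$ satisfies $Fd(a)=a'$ and $h'\cdot d=h$. Together with Theorem~\ref{thmSetExist}, this verifies Theorem~\ref{thmSetUnique}(2).
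\end{proof}

\begin{exa}\label{exPow}
Let $\Pow_{\le N}X$ be the set of subsets of $X$ with at most $N$ elements, where $N\ge3$. Tree unravellings exist by Corollary~\ref{corBounded}. The tight elements are the full subsets $A\in\Pow_{\le N}A$. Such an element is linear iff $|A|\in\{0,N\}$, since exactly in the other cases a member of $A$ can be duplicated. So the trees are the ordinary rooted trees in which each node has $0$ or $N$ children.

Consider an initial state with two successors, one without transitions and one with only a loop. It has $N-1$ non-isomorphic tree unravellings, according to the number of copies of the first successor. Hence $\Pow_{\le N}$ admits linear factorizations, but not precise ones.
\end{exa}

\begin{exa}
For a commutative monoid $M$, let $M^{(X)}$ be the set of finitely supported maps $X\to M$, where functions act by summing over fibres. Call $m\ne0$ an \emph{atom} if it is not a sum of two or more non-zero elements. By Lemma~\ref{lemElement}, an element of $M^{(A)}$ with $A\ne\emptyset$ is linear iff all its values are atoms. The element of $M^{(\emptyset)}$ is linear iff $0$ is not a non-empty sum of non-zero elements. The latter holds whenever $M$ is trivial or has an atom.

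By Theorem~\ref{thmSetExist}, all $M$-weighted systems have tree unravellings iff $M$ is generated by its atoms. They have unique ones iff $M$ is a free commutative monoid. Indeed, Theorem~\ref{thmSetUnique}(2) for $Y=1$ makes decompositions into atoms unique. Conversely, if $M$ is free on $S$, then $M^{(X)}$ is the set of finite multisets over $S\times X$, and this functor is analytic.
\end{exa}

\begin{exa}
Let $QX=\{(x,y)\in X^2\mid x\ne y\}+\{\bot\}$, where a pair is sent to $\bot$ when its components are identified. The linear elements are the pairs over two-element sets. So every pointed coalgebra unravels to the full binary tree, and there is no other tree. But $Q$ is not generalized analytic, because such a functor with $|Q\emptyset|=|Q1|=1$ is constant. Thus Proposition~\ref{propAbstract} fails for $|F1|=1$.
\end{exa}

\subsection{Natural Transformations}
A natural transformation $\alpha\colon F\to G$ \emph{preserves trees} if $(C,\alpha_C\cdot c,x_0)$ is a tree whenever $(C,c,x_0)$ is.

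\begin{thm}\label{thmNat}
A natural transformation between set functors preserves trees iff it sends linear elements to linear elements.
\end{thm}
\begin{proof}
($\Leftarrow$) By naturality, a decomposition~\eqref{eqLevels} for $c$ is also one for $\alpha_C\cdot c$.

($\Rightarrow$) Let $a\in FA$ be linear. Equip the set $A^*$ of words with the point $\varepsilon$ and the structure $c(w)=F(x\mapsto wx)(a)$. This is a tree by Theorem~\ref{thmSetTree}, and hence so is $(A^*,\alpha_{A^*}\cdot c,\varepsilon)$. In the canonical graph of the latter, $\suc(w)\subseteq wA$ for all $w$. Every one-letter word is reachable, so $\suc(\varepsilon)=A$. By Theorem~\ref{thmSetTree}(2), $\alpha_A(a)\in GA$ is linear.
\end{proof}

For analytic functors, this combines with the familiar link between generic elements and weakly cartesian transformations~\cite{Joyal,Weber}.

\begin{cor}
If all naturality squares of $\alpha$ are weak pullbacks, then $\alpha$ preserves trees. The converse holds if $F$ and $G$ are generalized analytic.
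\end{cor}
\begin{proof}
Let $a\in FA$ be linear, and let $Gn(b)=G\inl(\alpha(a))$. The naturality square of $n$ gives $b'$ with $\alpha(b')=b$ and $Fn(b')=F\inl(a)$. A diagonal for $a$ and $b'$ is then a diagonal for $\alpha(a)$ and $b$.

For the converse, let $n\colon B\to X$, $b\in GB$, and $f\in FX$ with $Gn(b)=\alpha(f)$. Write $f=Fh(a)$ with $a$ precise. Then $\alpha(a)$ is linear, and hence precise by Theorem~\ref{thmSetUnique}. So there is $d$ with $Gd(\alpha(a))=b$ and $n\cdot d=h$. The element $Fd(a)$ is sent to $b$ by $\alpha$ and to $f$ by $Fn$.
\end{proof}

\section{Conclusions and Future Work}\label{secEnd}

Precise factorizations provide two things at once, namely the existence of tree unravellings and their uniqueness. Linear morphisms account exactly for the first, and they describe all trees even when some coalgebras have no tree unravelling.

Theorem~\ref{thmReach} holds for every factorization system, but we have proved the converses only for $(\Iso,\Mor)$. We leave open for which other systems they hold. It would also be useful to compute the linear morphisms for functors on nominal sets and on vector spaces, where Theorems~\ref{thmStructure} and~\ref{thmExistence} apply, and to extend Theorem~\ref{thmNat} to these categories.

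\end{document}
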